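\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp multiplicity and uniqueness results for $k$-Hessian equations with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the bounded negative radial solutions of
\begin{equation}\label{P}\tag{$P_\la$}
\begin{cases}
S_k(D^2u)=\la\rho(|x|)(1-u)^q&\text{in }B,\\
u=0&\text{on }\partial B,
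\end{cases}
\end{equation}
where $B$ is the unit ball of $\mathbb R^n$, $n>2k$, $q>k$, and $r\rho'(r)/\rho(r)\to l_0>-2k$ as $r\to0$. Do \'O, S\'anchez and Shamarova found a parameter $\tl$ with infinitely many solutions when $q^*<q<q_{JL}$ and $K=r^{-l_0}\rho$ is bounded and nonincreasing. With no assumption on $K$, and for $q\ne q^*,q_{JL}$, we prove that such a parameter exists if and only if $q^*<q<q_{JL}$ and the singular solution reaches the boundary. The number of solutions then grows like an explicit multiple of $|\ln|\la-\tl||$. For bounded nonincreasing $K$ we also treat the endpoints. At $q=q_{JL}$ the multiplicity is always finite. At $q=q^*$ it is infinite on a whole interval of parameters if and only if $K$ is not differentiable at $0$ as a function of $r^{(n-2k)/(k+1)}$. Finally, we find the exact exponent from which uniqueness holds for all nonincreasing $K$. It equals $q_{JL}$ for $k\le2$, but can be larger, or infinite, for $k\ge3$.
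\end{abstract}

\noindent 2020 Mathematics Subject Classification. Primary: 35B33; Secondary: 34C20, 34C37, 35B32, 35J60.

\noindent{\em Keywords:} $k$-Hessian operator; Radial solutions; Non-autonomous Lotka--Volterra system; Critical exponents; Singular solution; Turning points.

\section{Introduction}

The purpose of this paper is to decide, over the whole range $q>k$, when Problem \eqref{P} has infinitely many radial solutions, how fast their number grows, and when the solution is unique.

The model result is due to Joseph and Lundgren \cite{JL}, for $k=1$ and $\rho\equiv1$. S\'anchez and Vergara \cite{SV} extended it to $k$-Hessian equations with $\rho=r^{l_0}$. Between the Tso-type exponent $q^*$ and the Joseph--Lundgren-type exponent $q_{JL}$, one parameter $\tl$ carries infinitely many solutions, and from $q_{JL}$ on the solution is unique. The first statement was carried over to the Matukuma weight in \cite{MSV}, and to general weights by do \'O, S\'anchez and Shamarova \cite{DSS}. To describe their result, put
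\[
R(r)=r\rho'(r)/\rho(r),\qquad K(r)=r^{-l_0}\rho(r),
\]
and consider the following conditions:
\begin{itemize}
\item[(H1)] $\rho\in C^1(0,1]$ is positive, and $R(r)$ has a finite limit $l_0>-2k$ as $r\to0$.
\item[(H2)] $R\le l_0$ on $(0,1]$, that is, $K$ is nonincreasing.
\item[(H3)] $K$ is bounded.
\end{itemize}
The hypotheses of \cite[Theorem 2.2]{DSS} include (H1)--(H3) and $q^*<q<q_{JL}$. The conclusion is that the number $N(\la)$ of solutions is infinite at some $\tl>0$ and tends to infinity as $\la\to\tl$. The proof counts intersections, and gives no upper bound for $N$.

We remove (H2) and (H3) for $q\ne q^*,q_{JL}$, find the growth of $N$, and show that the range of exponents cannot be enlarged. For weights satisfying (H1)--(H3), our results are collected in the table below. In it, $L$ is the limit of $(K(0)-K(r))\,r^{-(n-2k)/(k+1)}$ as $r\to0$, and $\alpha$, $\omega$, $q_U$ are explicit constants defined in Section \ref{s2}.

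\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$k<q<q^*$, or $q=q^*$ and $L=0$ & $N(\la)<\infty$ for all $\la$\\ \hline
$q=q^*$, $0<L<\infty$ & $N(\la)<\infty$ with at most one exception\\ \hline
$q=q^*$, no finite limit $L$ & $N(\la)=\infty$ on an open interval\\ \hline
$q^*<q<q_{JL}$ & $N(\la)=\frac{\omega}{\pi\alpha}\ln\frac1{|\la-\tl|}+O(1)$ near $\tl$\\ \hline
$q_{JL}\le q<q_U$ & $N(\la)<\infty$; uniqueness fails for some weights\\ \hline
$q\ge q_U$ & $N(\la)=1$ for $\la<\tl$, $N(\la)=0$ for $\la\ge\tl$\\ \hline
\end{tabular}
\end{center}

Several of these statements have predecessors for the Laplacian. Finiteness of the number of turning points above the Joseph--Lundgren exponent was studied for unweighted equations in \cite{GW,Mi,Ku2}, and for a weighted Gelfand problem in \cite{Ku1}. Kumagai \cite{Ku2} also showed that logarithmic perturbations matter at the exponent itself. The ordering of radial solutions for nonincreasing $K$ goes back to \cite{LLD,BC,Ba}, so the case $k=1$ of our uniqueness theorem is essentially known. The new point is that $q_{JL}$ can be the wrong threshold when $k\ge3$. For the scalar curvature equation, Chen and Lin \cite{CL} discovered that a maximum of $K$ with flatness order below $(n-2)/2$ produces blow-up with unbounded energy. Our treatment of $q=q^*$ builds on that mechanism, without assuming any expansion of $K$. For increasing $K$, see \cite{DFS}.

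As in \cite{SV,MSV,DSS}, we work with the Lotka--Volterra system
\begin{equation}\label{LV}
\dot x=x\big(n+R(e^t)-x-qy\big),\qquad
\dot y=y\Big(-\frac{n-2k}{k}+\frac xk+y\Big),\qquad t=\ln r .
\end{equation}
For $q>q^*$ we replace intersection numbers by an asymptotic formula for the bifurcation curve and its derivatives. For $q>q_{JL}$ the first terms of this formula vanish if the singular solution is degenerate. To find a term that does not vanish, we continue an orbit of the limit system to complex times.

The paper is arranged as follows. Section \ref{s2} fixes the notation and states the results. Section \ref{s3} deals with multiplicity for $q\ne q^*$, Section \ref{s4} with uniqueness, and Section \ref{s5} with $q=q^*$.

\section{Preliminaries and main results}\label{s2}

Throughout, $n>2k$, $q>k$, $\la>0$, and (H1) holds. We set $c_{n,k}=\binom nk/n$ and
\[
m=\frac{n-2k}{k},\quad \kappa=\frac{n-2k}{k+1},\quad \gamma=\frac{2k+l_0}{k},\quad \nu_0=n+l_0,\quad \eta(t)=R(e^t)-l_0 .
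\]

\begin{definition}
A \emph{solution} of \eqref{P} is an increasing function $u\in C[0,1]\cap C^2(0,1]$ such that $u(1)=0$ and
\[
c_{n,k}r^{n-k}(u')^k=\la\int_0^r\tau^{n-1}\rho\,(1-u)^q\,d\tau .
\]
We denote the number of solutions by $N(\la)$.
\end{definition}

For the weights of \cite{DSS}, these are the classical solutions considered there. The function $v=(\la/c_{n,k})^{1/(q-k)}(1-u)$ satisfies
\begin{equation}\label{vF}
-rv'=r^{-m}F^{1/k},\qquad F'=r^{n-1}\rho\,v^q,\qquad v,F>0 .
\end{equation}
The \emph{regular solution} $v_a$ is the one with $v(0)=a>0$ and $F(0)=0$. We put $\Lambda(a)=c_{n,k}v_a(1)^{q-k}$ if $v_a$ stays positive on $[0,1]$, and $\Lambda(a)=0$ otherwise. We also put $\Lambda(0)=0$. Then
\[
N(\la)=\#\{a>0:\Lambda(a)=\la\}.
\]
The \emph{orbit} of a solution of \eqref{vF} is $(x,y)=(rF'/F,-rv'/v)$. It solves \eqref{LV}, and it determines $v$ through $xy^k=r^{2k}\rho\,v^{q-k}$.

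The \emph{limit system} is \eqref{LV} with $R\equiv l_0$. It has the stationary points $P_3=(\nu_0,0)$ and
\[
P_4=(\hx,\hy),\qquad \hy=\frac{2k+l_0}{q-k},\quad \hx=k(m-\hy).
\]
The eigenvalues at $P_4$ are $-\beta_1,-\beta_2$, where
\[
\beta_1+\beta_2=\hx-\hy,\qquad \beta_1\beta_2=(q/k-1)\hx\hy .
\]
Let $q^*=\frac{(n+2)k+l_0(k+1)}{n-2k}$. The four numbers $q-q^*$, $\kappa(q+1)-\nu_0$, $\kappa-\hy$ and $\hx-\hy$ have the same sign. Put
\[
d=\frac{n-2k}{2k+l_0},\qquad \mu=\frac{\hx}{\hy}=d(q-k)-k .
\]
For $q>q^*$, the eigenvalues are real exactly when
\begin{equation}\label{JL}
\frac{(\mu-1)^2}{\mu(\mu+k)}\ge\frac4{kd}.
\end{equation}
The left side increases from $0$ to $1$ on $\mu>1$. Hence \eqref{JL} reads $q\ge q_{JL}$, where $q_{JL}=q_{JL}(k,l_0)$ is the exponent of \cite{SV}, which is finite if and only if $kd>4$. For $q\ge q_{JL}$ we take $\beta_1\le\beta_2$. For $q^*<q<q_{JL}$ we write $\beta_{1,2}=\alpha\mp i\omega$, so that
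\[
\alpha=\tfrac12(\hx-\hy),\qquad \omega=\sqrt{(q/k-1)\hx\hy-\alpha^2}.
\]

Our main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(H1)}.
\begin{itemize}
\item[(i)] If $q<q^*$, then $N(\la)<\infty$ for every $\la$.
\item[(ii)] If $q>q^*$, exactly one solution $V$ of \eqref{vF} has an orbit tending to $P_4$ as $t\to-\infty$. Let $\tl=c_{n,k}V(1)^{q-k}$ if $V$ stays positive on $(0,1]$, and $\tl=0$ otherwise. Then $\Lambda(a)\to\tl$ as $a\to\infty$, and $N(\la)<\infty$ for $\la\ne\tl$. We have $\tl>0$ whenever $R\le\kappa(q+1)-n$ on $(0,1]$, in particular under {\rm(H2)}.
\item[(iii)] Let $q^*<q<q_{JL}$ and $\tl>0$. The large critical points of $\Lambda$ are nondegenerate and form an increasing sequence $a_j\to\infty$, with
\[
\frac{\Lambda(a_{j+1})-\tl}{\Lambda(a_j)-\tl}\to-e^{-\pi\alpha/\omega}.
\]
Moreover $N(\tl)=\infty$, and
\begin{equation}\label{count}
N(\la)=\frac{\omega}{\pi\alpha}\ln\frac1{|\la-\tl|}+o\Big(\ln\frac1{|\la-\tl|}\Big)\qquad(\la\to\tl).
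\end{equation}
The error is $O(1)$ if $\int_0^1|R-l_0|\,dr/r<\infty$, in particular under {\rm(H2)} and {\rm(H3)}.
\item[(iv)] Let $q>q_{JL}$, or let $q=q_{JL}$ and $R\le l_0$ near $0$. Then $N(\la)<\infty$ for every $\la$. If $\tl>0$, then $\Lambda'(a)\ne0$ for all large $a$.
\end{itemize}
\end{theorem}

The case $\tl=0$ does occur, and the sign condition at $q=q_{JL}$ cannot be dropped; see Remarks \ref{r1} and \ref{r2}.

To state the result on uniqueness, we introduce a third exponent:
\[
q_U=\begin{cases}
q_{JL}&\text{if $k\le2$ or $d\ge k(k-1)$},\\[1mm]
\dfrac{k(k-1)d}{(k-1)d-k}&\text{if $k\ge3$ and $\frac{k}{k-1}<d<k(k-1)$},\\[3mm]
\infty&\text{if $k\ge3$ and $d\le\frac k{k-1}$}.
\end{cases}
\]

\begin{theorem}\label{T2}
If $q\ge q_U$ and {\rm(H1)}, {\rm(H2)} hold, then $\Lambda'>0$ on $(0,\infty)$. Hence $N(\la)=1$ for $\la<\tl$ and $N(\la)=0$ for $\la\ge\tl$. If $k<q<q_U$, there is a smooth, positive, nonincreasing $K$ on $[0,\infty)$ such that $N(\la)\ge2$ for some $\la$.
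\end{theorem}

In the last two cases of the definition, $q_U>q_{JL}$ whenever $q_{JL}$ is finite. For example, $k=3$, $n=15$, $l_0=0$ give $q_{JL}=19+8\sqrt3$ and $q_U=\infty$.

Our last result concerns the critical exponent.

\begin{theorem}\label{T3}
Let $q=q^*$ and assume {\rm(H1)--(H3)}. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $N(\la)=\infty$ for all $\la$ in a nonempty open interval.
\item[(ii)] $\Lambda(a)$ has no limit as $a\to\infty$.
\item[(iii)] $(K(0)-K(r))/r^\kappa$ has no finite limit as $r\to0$.
\end{itemize}
If the quotient in {\rm(iii)} has a finite limit $L$, then $\Lambda(a)\to\Lambda(C_*L)$, where $C_*>0$ depends only on $n,k,l_0,K(0)$. In that case $N(\la)<\infty$ for all $\la\ne\Lambda(C_*L)$, hence for all $\la$ if $L=0$.
\end{theorem}

For the Matukuma weight $\rho=r^{l_0}(1+r^2)^{-1-l_0/2}$, condition (i) therefore holds exactly when $n>4k+2$. When $0<L<\infty$, we do not decide whether $N$ is finite at the single value $\Lambda(C_*L)$.

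\section{Multiplicity results for $q\ne q^*$}\label{s3}

\subsection{Regular solutions and the subcritical case}

Let $U$ be the regular solution with $a=1$ for the weight $r^{l_0}$ on $(0,\infty)$. Let $\xi_0=(x_0,y_0)$ be its orbit, defined on a maximal interval $(-\infty,T_0)$. Set
\[
a(s)=\big(e^{-2ks}\rho(e^{-s})\big)^{-1/(q-k)} .
\]
Since $(\ln a)'\to\hy$, the number $s$ parametrizes all large values of $a$. We write $\xi(t;s,h)$ for the orbit of the regular solution with initial value $a(s)e^{\hy h}$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] The solution $v_a$ exists up to $r=1$ or up to its first zero. It is unique and analytic in $a$. As $r\to0$, its orbit tends to $P_3$, $\partial_av_a\to1$, and $r\partial_av_a'\to0$.
\item[(b)] $\Lambda$ is continuous on $[0,\infty)$, and is analytic and nonconstant on each component of $\{\Lambda>0\}$. In particular, $N(\la)=\infty$ only if $\la$ is a cluster value of $\Lambda$ at $\infty$.
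\item[(c)] For each $S<T_0$ there is $h_0>0$ such that, for large $s$, $\xi(S-s;s,h)$ is holomorphic in $|h|<h_0$. It tends to $\xi_0(S+h)$ uniformly as $s\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M(r)=\int_0^r\tau^{n-1}\rho\,d\tau$. Regular solutions are the fixed points of
\[
v\mapsto a-\int_0^r\big(\tau^{k-n}M(\tau)\big)^{1/k}\Big(\frac1{M(\tau)}\int_0^\tau v^q\,dM\Big)^{1/k}d\tau .
\]
Fix $l\in(-2k,l_0)$. Then $\rho\le Cr^l$, so the first factor is $O(\tau^{1+l/k})$ and is integrable. The second factor is a power of an average of $v^q$. Given $a_0>0$, choose $\delta$ small and then $r_0$ small. For complex $a$ with $|a-a_0|<\delta$, the map is a holomorphic contraction of the ball $\|v-a_0\|_\infty\le2\delta$ in $C([0,r_0];\mathbb C)$. Beyond $r_0$, system \eqref{vF} is regular and analytic in $(v,F)$.

As $r\to0$, we have $v_a\to a$ and $rv_a'\to0$ uniformly in $a$, and Cauchy's estimates give the limits of the derivatives. Also $r^n\rho/M\to\nu_0$ by L'H\^opital's rule, so $x\to\nu_0$. This proves (a).

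If $a_j\to a>0$ and $v_{a_j}(1)\ge\delta>0$, then $v_a\ge\delta$ as long as it exists, so $\Lambda(a)>0$. Together with $\Lambda(a)\le c_{n,k}a^{q-k}$, this gives continuity. Thus $\Lambda$ vanishes at the left end of each component of $\{\Lambda>0\}$, and (b) follows.

For (c), the function $v(e^{-s}r)/a(s)$ is the regular solution with initial value $e^{\hy h}$ for the weight $\rho(e^{-s}r)/\rho(e^{-s})$. These weights tend to $r^{l_0}$ locally uniformly, and are at most $r^l$ on $(0,1]$ for large $s$. Hence the contractions are uniform in $s$ and their fixed points converge. By continuous dependence, the solutions converge up to $r=e^S$. The limit is $e^{\hy h}U(e^hr)$.
\end{proof}

We shall use the Pohozaev function. Direct differentiation gives
\begin{equation}\label{Poh}
E=Fv\Big(\frac{k}{k+1}(m-y)-\frac{x}{q+1}\Big),\qquad
E'=\Big(\kappa-\frac{n+R}{q+1}\Big)r^{n-1}\rho\,v^{q+1}.
\end{equation}
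For regular solutions $E(0)=0$. So if $R\le\kappa(q+1)-n$, then $E\ge0$ and $y<m$. In this case $r^mv_a$ increases, and $v_a$ has no zero.

The next lemma is known (see \cite{SV} for $q>q^*$). We include a short proof.

\begin{lemma}\label{L2}
If $q<q^*$, then $y_0(S)>m$ for some $S$. If $q>q^*$, then $T_0=\infty$ and $\xi_0(t)\to P_4$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $U$ decreases, $x_0\le\nu_0$. Suppose $y_0\le m$ throughout, as is the case for $q>q^*$. Then $T_0=\infty$, and $z=r^{\hy}U=(x_0y_0^k)^{1/(q-k)}$ is bounded. If $q<q^*$, then $E=O(r^{(k+1)(\kappa-\hy)})\to0$ as $r\to\infty$. This is impossible, because $E$ decreases strictly from $0$.

If $q>q^*$, put $p=(y_0z)^k$. Then $\dot z=\hy z-p^{1/k}$ and $\dot p=z^q-\hx p$. The function
\[
H=\frac{k}{k+1}p^{1+1/k}-\hy zp+\frac{z^{q+1}}{q+1}-\frac{(\hx-\hy)\hy^k}{k+1}z^{k+1}
\]
vanishes at $t=-\infty$, and $\dot H=(\hx-\hy)(\hy z-p^{1/k})(p-(\hy z)^k)\le0$, with strict inequality near $-\infty$. On the $\omega$-limit set we have $H<0$, hence $z>0$. By LaSalle's principle, $\dot z=0$ there. So this set is the positive equilibrium.
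\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By Lemmas \ref{L1}(c) and \ref{L2}, there is $\delta>0$ such that $y(S-s;s,0)\ge m+\delta$ for large $s$. Since $\dot y\ge y(y-m)$, the orbit blows up within a time independent of $s$. Thus $\Lambda(a)=0$ for large $a$, and Lemma \ref{L1}(b) applies.
\end{proof}

\subsection{The limit orbit near $P_4$}

In the rest of this section, $q>q^*$, $\alpha=\Re\beta_1$ and $J=\lfloor\Re\beta_2/\alpha\rfloor$. By the Poincar\'e--Dulac theorem \cite[Chapter 5]{Ar}, there are real-analytic coordinates $\zeta$ centred at $P_4$ in which the limit system is $\dot\zeta=f_0(\zeta)$, where
\[
f_0(\zeta)=\begin{cases}
(-\alpha\zeta_1-\omega\zeta_2,\ \omega\zeta_1-\alpha\zeta_2)&\text{if }q<q_{JL},\\
(-\beta_1\zeta_1,\ -\beta_2\zeta_2+\chi\zeta_1^J)&\text{if }q\ge q_{JL}.
\end{cases}
\]
Here $\chi=0$ unless $\beta_2=J\beta_1$. Let $\Gamma\not\equiv0$ be the entire solution of $\dot\Gamma=f_0(\Gamma)$ that represents $\xi_0$ for large $t$.

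Suppose now that $q\ge q_{JL}$. Then
\begin{equation}\label{Gam}
\Gamma(t)=\big(b_1e^{-\beta_1t},\ (b_2+\chi b_1^Jt)e^{-\beta_2t}\big),\qquad b_1,b_2\in\mathbb R .
\end{equation}
The eigenvectors at $P_4$ are $(-c,1)$ and $(-c_+,1)$, where $c=k+k\beta_1/\hy$ and $c_+=k+k\beta_2/\hy$ are the roots of
\[
Q(z)=z(z-k)-k\mu(z-q).
\]
From $c>k$ and $Q(c)=0$ we obtain
\begin{equation}\label{cq}
q<c<k\mu,\qquad \beta_1>\gamma .
\end{equation}
In the variables $Y=\hy-y$ and $X=cY-(x-\hx)$, system \eqref{LV} becomes
\begin{equation}\label{XY}
\begin{aligned}
\dot X&=\Big(\frac{cy}{k}-x-(c-q)Y\Big)X+c\Big(c-q+\frac{c-k}{k}\Big)Y^2-\eta x,\\
\dot Y&=\frac yk\big(X-(c-k)Y\big).
\end{aligned}
\end{equation}
Both variables are positive at $P_3$. Using first the equation for $X$ and then that for $Y$, we conclude that
\begin{equation}\label{pos}
X>0\ \text{ and }\ Y>0\quad\text{on every regular orbit, as long as }\eta\le0 .
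\end{equation}

The following lemma is what allows us to treat degenerate singular solutions.

\begin{lemma}\label{key}
Let $q\ge q_{JL}$. Then $b_1\ne0$. If $\beta_2\ne J\beta_1$, then $b_2\ne0$. If $\beta_2=J\beta_1$, then $\chi\ne0$.
\end{lemma}

\begin{proof}
We write $(x,y)$ for $\xi_0$ and $v$ for $U$.

\emph{Step 1: $b_1\ne0$.} The coefficient of $X$ in the first equation of \eqref{XY} tends to $-\beta_2$ exponentially. So $\liminf_{t\to\infty}e^{\beta_2t}X>0$. If $b_1=0$, then
\[
(x-\hx,Y)=b(c_+,1)e^{-\beta_2t}+O(e^{-2\beta_2t}),
\]
with $b\ge0$ by \eqref{pos}. This gives $e^{\beta_2t}X\to b(c-c_+)\le0$, a contradiction.

If $q=q_{JL}$, then $\chi\ne0$ because the linearization at $P_4$ is not a multiple of the identity. From now on let $q>q_{JL}$. If the lemma failed, $\Gamma$ would be real on the line $\Im t=\pi/\beta_1$, by \eqref{Gam}. We shall continue $\xi_0$ holomorphically up to this line and show that $\Im y>0$ on it.

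\emph{Step 2: the two ends and the real axis.} The unstable manifold of $P_3$ is analytic and has eigenvalue $\gamma$. So, in a left half-plane, $x$ and $y$ are real power series in $e^{\gamma t}$:
\[
y=Ae^{\gamma t}+\cdots,\qquad x=\nu_0-\frac{q\nu_0}{\nu_0+\gamma}Ae^{\gamma t}+\cdots,\qquad A>0 .
\]
For complex $t$ put $\theta_1=-\Im\ln x$ and $\theta_2=\Im\ln y$, and consider the condition
\begin{equation}\label{arg}
0<\theta_1<\pi,\qquad 0<\theta_2<\pi .
\end{equation}
Since $\gamma<\beta_1$, it holds for $0<\Im t\le\pi/\beta_1$ when $\Re t$ is sufficiently negative. Moreover $(\theta_1,\theta_2)\to(0,\gamma\Im t)$ as $\Re t\to-\infty$.

As $\Re t\to+\infty$ in any horizontal strip, Step 1 and \eqref{pos} give
\[
(x-\hx,Y)=b\,e^{-\beta_1t}\big((c,1)+o(1)\big),\qquad b>0 .
\]
The remainder is real on the real axis, so by Cauchy's estimates its imaginary part is $o(e^{-\beta_1\Re t})\Im t$. Hence, for each $\tau<\pi/\beta_1$, condition \eqref{arg} holds for $0<\Im t\le\tau$ when $\Re t$ is sufficiently large.

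On the real axis, $k\dot y/y=-\dot x/x+(q-k)Y$, so $\dot x\le0$ implies $\dot y>0$. Initially $\dot x<0$. At a first zero of $\dot x$ we would have $\ddot x=-qx\dot y<0$, which is impossible. Thus $\dot x<0<\dot y$ on $\mathbb R$.

It follows that, for some $\tau>0$, $(\ln x,\ln y)$ continues holomorphically to $0<\Im t<\tau$ and satisfies \eqref{arg} there. Let $\tau_*$ be the largest such $\tau\le\pi/\beta_1$.

\emph{Step 3: there is no singularity on $\Im t=\tau_*$.} Follow the solution along this line from the left, and suppose that it exists only for $\Re t<t_1<\infty$. By continuity, $\theta_1,\theta_2\in[0,\pi]$ on this half-line.

In the strip, $(\ln v)\dot{}=-y$ and $(\ln F)\dot{}=x$. By \eqref{arg} and the Cauchy--Riemann equations, $|v|$ and $|F|$ increase with $\Im t$. They are therefore bounded away from zero as $\Re t\to t_1$, so one of them is unbounded. Since $|\dot v|=e^{-m\Re t}|F|^{1/k}$ and $|\dot F|=e^{\nu_0\Re t}|v|^q$, both are unbounded.

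Along the line, the limit system gives
\begin{equation}\label{mono}
(k\theta_2-\theta_1)\dot{}=-(q-k)|y|\sin\theta_2,\qquad
(q\theta_2-\theta_1)\dot{}=-\frac{q-k}{k}|x|\sin\theta_1 .
\end{equation}
Both combinations are bounded and nonincreasing. Hence $\theta_1,\theta_2$ have limits at $t_1$, and $|y|\sin\theta_2$ and $|x|\sin\theta_1$ are integrable up to $t_1$.

If $\lim\theta_2\ne\pi$, then $(\ln|v|)\dot{}=-|y|\cos\theta_2\le C|y|\sin\theta_2$ near $t_1$, and $|v|$ would be bounded. If $\lim\theta_1\ne0$, then $(\ln|F|)\dot{}=|x|\cos\theta_1\le C|x|\sin\theta_1$, and $|F|$ would be bounded. Therefore $k\theta_2-\theta_1\to k\pi$. But this function is nonincreasing and starts from $k\gamma\tau_*<k\pi$. So the solution exists on the whole line and continues holomorphically across it.

\emph{Step 4: conclusion.} On the line, $\dot\theta_1=\Im x+q\Im y$ and $\dot\theta_2=\Im x/k+\Im y$. Suppose that one of $\theta_1,\theta_2$ equals $0$ or $\pi$ at some point. This is an extremum, so its derivative vanishes, and both $x$ and $y$ are real there. They are then real on the whole line, contrary to Step 2. Thus \eqref{arg} holds on $\Im t=\tau_*$.

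If $\tau_*<\pi/\beta_1$, Step 2 and compactness would extend \eqref{arg} to a wider strip. Hence $\tau_*=\pi/\beta_1$, and $\Im y>0$ on this line.
\end{proof}

\subsection{The singular solution and an asymptotic formula for $\Lambda$}

In the coordinates $\zeta$, system \eqref{LV} reads $\dot\zeta=f_0(\zeta)+\eta(t)f_1(\zeta)$, with $f_1$ holomorphic near $0$. Fix $\eps>0$ such that
\begin{equation}\label{eps}
(J+1)(\alpha-\eps)>\Re\beta_2+2\eps .
\end{equation}
When $\chi\ne0$, we rescale $\zeta_2$ so that $|\chi|<\eps/2$. There are then a small closed ball $\mathcal B\subset\mathbb C^2$ about $0$ and a time $t_0<0$ with two properties for $t\le t_0$: the ball is forward invariant, and the distance between any two solutions in it decays at least at the exponential rate $\alpha-\eps$.

By Lemmas \ref{L1}(c) and \ref{L2}, there are $S_0$ and $h_0$ such that, for large $s$ and $|h|<h_0$, the orbit $\zeta(t;s,h)$ lies in $\mathcal B$ for $S_0-s\le t\le t_0$. By continuous dependence, for every fixed $S\ge S_0$,
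\begin{equation}\label{conv}
\zeta(S-s;s,h)\to\Gamma(S+h)\quad\text{uniformly in }|h|<h_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By contraction, $\zeta(t;s,0)$ converges as $s\to\infty$ to a real solution $\zeta_*$. This is the only solution that stays in $\mathcal B$ near $t=-\infty$, and
\begin{equation}\label{zs}
|\zeta_*(t)|\le C\int_{-\infty}^te^{-(\alpha-\eps)(t-\tau)}|\eta(\tau)|\,d\tau\to0\qquad(t\to-\infty).
\end{equation}
Let $V$ be the corresponding solution of \eqref{vF}. Then $v_a(r)\to V(r)$ as $a\to\infty$, as long as $V$ is positive. Since $v_a$ is decreasing, $\Lambda(a)\to\tl$ whether or not $V$ has a zero. Lemma \ref{L1}(b) gives $N(\la)<\infty$ for $\la\ne\tl$. If $R\le\kappa(q+1)-n$, then $v_a(1)\ge r^mv_a(r)$ by \eqref{Poh}, so $\tl>0$.
\end{proof}

Assume from now on that $\tl>0$. The deviation $w=\zeta-\zeta_*$ solves $\dot w=f(t,w)$, where $f(t,0)=0$ and $f(t,\cdot)\to f_0$ as $t\to-\infty$. Let $g(t,w)$ be the value of $c_{n,k}v(1)^{q-k}-\tl$ for the solution whose deviation at time $t$ is $w$. This function is holomorphic near $w=0$, with $g(t,0)=0$ and $\nabla g(t,0)\ne0$. It satisfies $\partial_tg+\nabla g\cdot f=0$.

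Let $\Pi_s$ be the Taylor polynomial of degree $J$ of $g(-s,\cdot)$. Denoting truncation at degree $J$ by $[\,\cdot\,]_J$, we have
\begin{equation}\label{Pi}
\frac{d\Pi_s}{ds}=[\nabla\Pi_s\cdot f(-s,\cdot)]_J=(\mathcal T+o(1))\Pi_s,\qquad \mathcal T\Pi=[\nabla\Pi\cdot f_0]_J .
\end{equation}
We use the following theorem of Perron type \cite[Chapter X, \S11]{Ha}. For a nonzero solution of such a finite-dimensional system, $s^{-1}\ln|\Pi_s|$ tends to the real part $-\beta$ of an eigenvalue of $\mathcal T$. Moreover, $\Pi_s/|\Pi_s|$ approaches the sum $\mathcal E$ of the generalized eigenspaces with that real part.

The linear part of $\Pi_s$ is nonzero and solves a system of the same kind, with eigenvalues $-\beta_1,-\beta_2$. Hence $\beta\le\Re\beta_2$. For $q<q_{JL}$, the space $\mathcal E$ consists of all linear forms. For $q\ge q_{JL}$ there are three possibilities:
\begin{itemize}
\item[(A)] $\beta=j\beta_1<\beta_2$, and $\mathcal E$ is spanned by $w_1^j$;
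\item[(B)] $\beta=\beta_2\ne J\beta_1$, and $\mathcal E$ is spanned by $w_2$;
\item[(C)] $\beta=\beta_2=J\beta_1$, and $\mathcal E$ is spanned by $w_1^J$ and $w_2$.
\end{itemize}
In every case $\mathcal T\Pi=\nabla\Pi\cdot f_0$ on $\mathcal E$, with no truncation.

\begin{proposition}\label{asym}
Let $\mathcal D=\hy\,a\,\frac d{da}$. For $j=0,1,2$, as $s\to\infty$,
\[
\mathcal D^j(\Lambda-\tl)(a(s))=\frac{d^j}{dh^j}\Big|_{h=0}\Pi_s(\Gamma(h))+o(|\Pi_s|).
\]
\end{proposition}

\begin{proof}
Choose an inner product with $\langle\mathcal T\Pi,\Pi\rangle\ge-(\beta+\eps/2)|\Pi|^2$ on $\mathcal E$. Then $(\ln|\Pi_s|)'\ge-\beta-\eps$ for large $s$. Let $w(t)=\zeta(t;s,h)-\zeta_*(t)$. For $S_0-s\le t\le t_0$,
\[
|\Pi_{-t}|\le Ce^{(\beta+\eps)(t+s)}|\Pi_s|,\qquad |w(t)|\le Ce^{-(\alpha-\eps)(t+s)}.
\]
By \eqref{Pi} and \eqref{eps},
\[
\Big|\frac d{dt}\Pi_{-t}(w(t))\Big|\le C|\Pi_{-t}|\,|w(t)|^{J+1}\le C|\Pi_s|e^{-\eps(t+s)} .
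\]
The same bound, with $t=t_0$, holds for $|g(t_0,w(t_0))-\Pi_{-t_0}(w(t_0))|$. Integrating from $S-s$ to $t_0$, we get
\begin{equation}\label{err}
\Lambda(a(s)e^{\hy h})-\tl=\Pi_{s-S}(w(S-s))+O(e^{-\eps S}|\Pi_s|),
\end{equation}
with a constant independent of $S$, $s$ and $h$. For complex $h$, the left side means its holomorphic extension $g(t_0,w(t_0))$.

Take any sequence $s\to\infty$ along which $\Pi_s/|\Pi_s|\to\bar\Pi\in\mathcal E$. By \eqref{Pi} and \eqref{conv}, for fixed $S$,
\[
\Pi_{s-S}(w(S-s))/|\Pi_s|\to(e^{-S\mathcal T}\bar\Pi)(\Gamma(S+h))=\bar\Pi(\Gamma(h)).
\]
Letting $S\to\infty$ in \eqref{err}, we find that $\Lambda(a(s)e^{\hy h})-\tl=\Pi_s(\Gamma(h))+o(|\Pi_s|)$ uniformly in $|h|<h_0$. Cauchy's estimates finish the proof.
\end{proof}

\subsection{The case of a focus: Proof of Theorem \ref{T1}(iii)}

\begin{proof}
Here $\Pi_s(\Gamma(h))=\Re(W(s)e^{-\beta_1h})$. The correspondence $\Pi_s\mapsto W(s)\in\mathbb C$ is a real-linear isomorphism, under which $\mathcal T$ becomes multiplication by $-\beta_1$. Thus
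\begin{equation}\label{W}
W'/W=-\alpha+i\omega+O\big(|\eta(-s)|+|\zeta_*(-s)|\big).
\end{equation}
Write $-\beta_1W=\varrho e^{i\vartheta}$, so that $\varrho'/\varrho\to-\alpha$ and $\vartheta'\to\omega$. At $a=a(s)$, Proposition \ref{asym} gives
\begin{align*}
\Lambda-\tl&=\varrho\,|\beta_1|^{-2}\big(\omega\sin\vartheta-\alpha\cos\vartheta+o(1)\big),\\
\mathcal D\Lambda&=\varrho\,\big(\cos\vartheta+o(1)\big),\\
\mathcal D^2\Lambda&=-\varrho\,\big(\alpha\cos\vartheta+\omega\sin\vartheta+o(1)\big).
\end{align*}
For large $j$, $\mathcal D\Lambda$ changes sign on the interval $j\pi\le\vartheta\le(j+1)\pi$. At each of its zeros there, $\vartheta=(j+\frac12)\pi+o(1)$, so $\mathcal D^2\Lambda$ has the sign $(-1)^{j+1}$. Hence there is exactly one zero $a_j=a(s_j)$, and it is simple. Since $s_{j+1}-s_j\to\pi/\omega$, the first formula gives the stated limit of the ratios. In particular, $N(\tl)=\infty$.

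The numbers $\delta_j=|\Lambda(a_j)-\tl|$ eventually decrease. The interval $[a_j,a_{j+1}]$ contains at most one root of $\Lambda=\la$. It contains one if $\delta_{j+1}>|\la-\tl|$, and none if $\delta_j<|\la-\tl|$. By Lemma \ref{L1}(b), a bounded range of $a$ contains only finitely many critical points with $\Lambda\ge\tl/2$. Therefore
\[
N(\la)=\#\{j:\delta_j>|\la-\tl|\}+O(1)\qquad(\la\to\tl).
\]
Since $\ln\delta_j=-j\pi\alpha/\omega+o(j)$, we obtain \eqref{count}. If $\eta$ is integrable, so is $\zeta_*$, by \eqref{zs}. Then \eqref{W} gives $\ln\delta_j=-j\pi\alpha/\omega+O(1)$, and the error is $O(1)$.
\end{proof}

\subsection{The case of a node: Proof of Theorem \ref{T1}(iv)}

The linearization of \eqref{vF} at a solution with orbit $(x,y)$ is
\begin{equation}\label{lin}
\ddot\phi+\Big(m+\frac{k-1}{k}x\Big)\dot\phi+\frac qk\,xy\,\phi=0 .
\end{equation}
The function $\sigma=-\dot\phi/\phi$ solves
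\begin{equation}\label{ric}
\dot\sigma=\Psi(\sigma,x,y):=\sigma^2-m\sigma+\frac xk\big(qy-(k-1)\sigma\big).
\end{equation}
For $q\ge q_{JL}$ put $\sigma_0=c\hy/k=\hy+\beta_1$ and $e_0=q\hy-(k-1)\sigma_0$. By $Q(c)=0$ and \eqref{cq},
\begin{equation}\label{s0}
\Psi(\sigma_0,\hx,\hy)=0,\qquad ke_0<q\hy<q\hx,\qquad ce_0<q\hx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(iv)]
By part (ii) we may assume $\tl>0$. We claim that every limit point $\bar\Pi$ of $\Pi_s/|\Pi_s|$ satisfies $\bar\Pi(\Gamma(h))=Ce^{-\beta h}$ with $C\ne0$. Proposition \ref{asym} then gives $\Lambda'\ne0$ for large $a$, and the theorem follows.

In cases (A) and (B), the claim follows from \eqref{Gam} and Lemma \ref{key}. In case (C), let $\varphi(s)$ be a continuous polar angle of the pair of coefficients of $w_1^J$ and $w_2$ in $\Pi_s$. By \eqref{Pi},
\[
\varphi'=-\chi\sin^2\varphi+o(1),
\]
and $\chi\ne0$ by Lemma \ref{key}. Each level outside $\pi\mathbb Z$ can eventually be crossed in one direction only. So if $\varphi$ is bounded, it converges, and its limit lies in $\pi\mathbb Z$. Then $\bar\Pi$ is a multiple of $w_1^J$, and the claim holds. It remains to bound $\varphi$.

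Let $J\ge2$. The linear part of $\Pi_s$ cannot have the exponent $-\beta_1$, because $\beta_1<\beta$. Its direction therefore tends to that of $\pm w_2$. So $\sin\varphi\ne0$ for large $s$, and $\varphi$ is bounded.

Let $J=1$, so that $q=q_{JL}$. The linear form $\Pi_s$ annihilates a fixed nonzero solution of the variational equation along $\zeta_*$. Hence $\varphi$ is bounded if and only if \eqref{lin}, taken along $V$, is nonoscillatory at $-\infty$. By \eqref{pos}, $X,Y\ge0$ along $V$ near $-\infty$. Also $\partial_\sigma\Psi(\sigma_0,\hx,\hy)=\beta_1-\beta_2=0$. For $\bar\sigma=\sigma_0+(\delta-e_0)Y/\hy$, equation \eqref{XY} gives
\[
k\big(\dot{\bar\sigma}-\Psi(\bar\sigma,x,y)\big)=\delta X+\big(q\hx-ke_0-\delta(c-k)\big)Y+O\big((X+Y)^2\big).
\]
For small $\delta>0$ this is nonnegative near $-\infty$, by \eqref{s0}. Thus $\exp(-\int\bar\sigma)$ is a positive supersolution of \eqref{lin}, and Sturm's comparison theorem gives nonoscillation.
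\end{proof}

\begin{remark}\label{r1}
If $V>0$ on $(0,1]$, then $mV(r)\ge F(r)^{1/k}(r^{-m}-1)$. With $\rho$ fixed on $(0,\frac12]$, this bounds $V$ from below on $[\frac12,\frac34]$ and $F(\frac34)$ from above. It therefore bounds $\int_{1/2}^{3/4}\rho\,dr$. So $\tl=0$ when this integral is large.
\end{remark}

\begin{remark}\label{r2}
Let $q=q_{JL}$ and $y=\hy+1/(T-t)$ for $t\le0$, with $T$ large. Define $x$, and then $R$, by \eqref{LV}. The resulting weight satisfies (H1), $(x,y)$ is the orbit of $V$, and $\tl>0$. After removal of the first-order term, the potential in \eqref{lin} is asymptotic to $(q\hx-ke_0)/(k|t|)$. So \eqref{lin} oscillates and $\varphi$ is unbounded. By Proposition \ref{asym}, $\Lambda-\tl$ changes sign infinitely often, and $N(\tl)=\infty$. This is a weighted analogue of the examples in \cite{Ku2}.
\end{remark}

\section{Uniqueness: Proof of Theorem \ref{T2}}\label{s4}

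\begin{proof}
\emph{Step 1: $q\ge q_U$ if and only if $q\ge q_{JL}$ and $\sigma_0\le m$.}
If $q_{JL}=\infty$, then $q_U=\infty$, since $4/k\le k/(k-1)$ for $k\ge2$. Let $q\ge q_{JL}$. The condition $\sigma_0\le m$ means $c\le k+\mu$. It holds exactly when $Q(k+\mu)\le0$ or the vertex of $Q$ is at most $k+\mu$. These two alternatives are, respectively,
\begin{equation}\label{alt}
\big((k-1)d-k\big)(q-k)\ge k^2,\qquad (k-2)\mu\le k .
\end{equation}
For $k\le2$ the second always holds.

Let $k\ge3$ and $d\ge k(k-1)$. If the second fails, then $d(q-k)>\frac{k(k-1)}{k-2}$. Since $k-1-\frac kd\ge\frac{k(k-2)}{k-1}$, the first holds.

Let $k\ge3$ and $d<k(k-1)$. At $\mu=\frac k{k-2}$, the left side of \eqref{JL} equals $\frac4{k^2(k-1)}<\frac4{kd}$. So the second alternative fails for all $q\ge q_{JL}$. The first is the inequality $q\ge q_U$. It fails at $q=q_{JL}$, where $Q$ vanishes only at its vertex. Hence $q_U>q_{JL}$ in this case.

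\emph{Step 2: uniqueness for $q\ge q_U$.}
By \eqref{pos}, regular orbits exist up to $t=0$ and satisfy $Y>0$ and $x<\hx+cY$. We have
\[
\Psi(\sigma_0,x,y)=\sigma_0(\sigma_0-m)+\frac xk(e_0-qY).
\]
If $e_0-qY\le0$, this is nonpositive by Step 1. Otherwise \eqref{s0} gives
\[
x(e_0-qY)\le(\hx+cY)(e_0-qY)\le\hx e_0,
\]
so $\Psi(\sigma_0,x,y)\le\Psi(\sigma_0,\hx,\hy)=0$.

Take $\phi=\partial_av_a$. By Lemma \ref{L1}(a), $\phi\to1$ and $\sigma\to0$ as $t\to-\infty$. Comparison in \eqref{ric} gives $\sigma\le\sigma_0$, so $\phi$ never vanishes. Thus $\Lambda'>0$, and $\Lambda$ maps $(0,\infty)$ onto $(0,\tl)$.

\emph{Step 3: nonuniqueness for $q<q_U$.}
If $q<q_{JL}$, take $K\equiv1$. For $q>q^*$, Theorem \ref{T1}(iii) applies. For $q\le q^*$, $\Lambda$ tends to $0$ at both ends of $(0,\infty)$, by the proof of Theorem \ref{T1}(i) or by formula \eqref{bub} below.

By Step 1, the remaining case is $q\ge q_{JL}$ with $\beta_1>m-\hy$. Put $A(t)=e^{\hy t}U(e^t)(1-y_0(t)/m)>0$. Since $b_1\ne0$, we have $\dot Y/Y\to-\beta_1$ along $\xi_0$. Hence, for large $t$,
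\[
\frac{\dot A}{A}=Y+\frac{\dot Y}{m-y_0}=Y\Big(1-\frac{\beta_1}{m-\hy}+o(1)\Big)<0 .
\]
Choose $t_1<t_2$ with $A(t_1)>A(t_2)$. First let $K=1$ on $[0,r_0]$ and $K=0$ beyond, so that $F$ is constant for $r\ge r_0$. For $a_i=(e^{t_i}/r_0)^{\hy}$, integration of \eqref{vF} gives
\[
v_{a_i}(1)=r_0^{-\hy}\big(A(t_i)+O(r_0^m)\big).
\]
For small $r_0$ we therefore have $a_1<a_2$ and $v_{a_1}(1)>v_{a_2}(1)>0$. By continuous dependence, this persists for a smooth nonincreasing $K$ equal to $1$ on $[0,r_0]$ and to $\delta$ on $[r_0+\delta,\infty)$, if $\delta>0$ is small. Since $\Lambda(0)=0$, every $\la$ between $\Lambda(a_2)$ and $\Lambda(a_1)$ is attained at least twice.
\end{proof}

\section{The critical exponent}\label{s5}

In this section $q=q^*$ and (H1)--(H3) hold. After rescaling $\la$, we may assume $K(0)=1$. With $z=r^\kappa v$, we have
\begin{equation}\label{crit}
\dot z=(\kappa-y)z,\quad xy^k=Kz^{q-k},\quad Fv=y^kz^{k+1},\quad E'=\frac{|K'|z^{q+1}}{q+1}.
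\end{equation}
By \eqref{Poh}, $E\ge0$ implies $y<m$ and $z\le C_0$, with $C_0$ independent of the solution. In particular, all regular solutions are positive on $[0,1]$, and $\Lambda$ is bounded. The function $U$ is explicit:
\begin{equation}\label{bub}
U(r)=(1+c_0r^\gamma)^{-m/\gamma},\qquad c_0=\nu_0^{-1/k}/m .
\end{equation}
As $r\to\infty$, its orbit tends to $(0,m)$ and its function $F$ has a limit $F_\infty\in(0,\infty)$. We put $Z(r)=r^\kappa U(r)$ and
\[
\mathcal M(\eps)=\frac{\eps^{-\kappa}}{\nu_0F_\infty}\int_0^1Z(r/\eps)^{q+1}|K'(r)|\,dr .
\]

\subsection{The solution after a bubble}

We say that a sequence of regular solutions $v_j$ has a \emph{bubble at scale} $\eps_j\to0$ if $\eps_j^\kappa v_j(\eps_j\,\cdot)\to U$ in $C^1_{loc}(0,\infty)$. By Lemma \ref{L1}(c), this is so when $v_j(0)=\eps_j^{-\kappa}$.

\begin{lemma}\label{neck}
Let $v_j$ have a bubble at scale $\eps_j$.
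\begin{itemize}
\item[(a)] If $\mathcal M(\eps_j)\to\infty$, then $v_j$ has another bubble at a scale $\eps_j'\to0$ with $\eps_j'/\eps_j\to\infty$.
\item[(b)] If $v_j(0)=\eps_j^{-\kappa}$ and $\mathcal M(\eps_j)\to b<\infty$, then $\Lambda(v_j(0))\to\Lambda(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $A_j\to\infty$ so slowly that $A_j\eps_j\to0$ and, on $[\eps_j/A_j,A_j\eps_j]$, the ratios of $v_j$, $F$, $x$, $y$ to their counterparts for $\eps_j^{-\kappa}U(r/\eps_j)$ tend uniformly to $1$. Let $r_j$ be the first radius after $A_j\eps_j$ at which $y=\kappa$, and let $r_j=1$ if there is none. Put $I_j=[A_j\eps_j,r_j]$.

\emph{Step 1: comparison with $Z$.} On $I_j$ we have $y\ge\kappa$, so $z$ decreases. By \eqref{crit}, $z$ and $x$ are uniformly $o(1)$ there. Fix $y_1\in(\nu_0/q,m)$. While $y\ge y_1$, we have $\dot x\le-(qy_1-\nu_0)x$. Once $y\le y_1$, $\dot y$ is bounded above by a negative constant, so $I_j$ ends within a bounded time. Hence $\int_{I_j}x\,dr/r\to0$. Using $z=r^{\kappa-m}F^{1/k}/y$, we obtain
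\begin{equation}\label{comp}
F=(F_\infty+o(1))\eps_j^\kappa,\qquad z=(1+o(1))\frac my\,Z(r/\eps_j)\qquad\text{on }I_j .
\end{equation}
Since $v_j$ decreases, $z\ge(1+o(1))Z(r/\eps_j)$ on $(0,A_j\eps_j]$. In case (b) this is an equality.

\emph{Step 2: the value of $E_j=E(r_j)$.} Fix a small $\delta>0$. On the part of $I_j$ where $y\le m-\delta$, \eqref{Poh} gives $z^{k+1}\le C_\delta E\le C_\delta E_j$. So $z^{q+1}$ and $Z(r/\eps_j)^{q+1}$ are $o(E_j)$ there. If $r_j<1$, this part contains $r_j$. Since $Z$ is eventually decreasing, $Z(r/\eps_j)^{q+1}=o(E_j)$ on $[r_j,1]$ as well.

We now integrate the last identity of \eqref{crit}, use $\int_0^1|K'|\le1$ and Step 1, and let $\delta\to0$. The result is
\begin{equation}\label{Ej}
E_j\ge(1+o(1))\,\kappa F_\infty\eps_j^\kappa\,\mathcal M(\eps_j),\quad\text{with equality in case (b).}
\end{equation}
Suppose $r_j=1$ along a subsequence. Then $v_j(1)\to0$, so $E_j\le\kappa F(1)v_j(1)=o(\eps_j^\kappa)$ and $\mathcal M(\eps_j)\to0$. We are then in case (b) with $b=0$, and its conclusion holds along this subsequence.

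We may thus assume $y(r_j)=\kappa$. Put $B_j=v_j(r_j)/(k+1)$. By \eqref{Poh} and \eqref{comp}, $E_j=(1+o(1))\kappa F_\infty\eps_j^\kappa B_j$. By \eqref{Ej}, $B_j\to\infty$ in case (a) and $B_j\to b$ in case (b). If $b=0$, we are done, because $v_j(1)\le v_j(r_j)$.

\emph{Step 3: the solution beyond $r_j$.} In the remaining cases put $\eps_j'=B_j^{-1/\kappa}$. Since $z(r_j)\to0$, we have $r_j/\eps_j'\to0$. For $r\ge r_j$ we have $v_j\le(k+1)B_j$, and hence
\[
0\le F(r)^{1/k}-F(r_j)^{1/k}\le\big(F(r)-F(r_j)\big)^{1/k}\le CB_j^{q/k}r^{\nu_0/k}.
\]
Moreover $F(r_j)^{1/k}=kmB_jr_j^m$. From \eqref{vF} we get
\[
\frac{-rv_j'}{B_j}=km\Big(\frac{r_j}{r}\Big)^m+O\big((r/\eps_j')^\gamma\big),\qquad
\frac{v_j}{B_j}=1+k\Big(\frac{r_j}{r}\Big)^m+O\big((r/\eps_j')^\gamma\big).
\]
In case (a), these bounds and \eqref{vF} make $v_j(\eps_j'\,\cdot)/B_j$ precompact in $C^1_{loc}(0,\infty)$. Every limit solves \eqref{vF} with weight $r^{l_0}$, $v(0)=1$ and $F(0)=0$, so it equals $U$. Also $\eps_j'/\eps_j\ge\eps_j'/r_j\to\infty$. In case (b), the same argument shows that $v_j$ converges on $(0,1]$ to the regular solution with initial value $b$.
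\end{proof}

\begin{lemma}\label{taub}
$\mathcal M(\eps)$ has a finite limit as $\eps\to0$ if and only if $(1-K(r))/r^\kappa$ has a finite limit $L$ as $r\to0$. In that case $\mathcal M(\eps)\to C_*L$, where
\[
C_*=\frac{\kappa}{\nu_0F_\infty}\int_0^\infty r^{\kappa-1}Z^{q+1}\,dr .
\]
\end{lemma}

\begin{proof}
At infinity $Z^{q+1}=O(r^{-\nu_0/k})$, and $\nu_0/k>\kappa$. If $L$ exists, integration by parts and dominated convergence give $\mathcal M\to C_*L$.

For the converse we use Wiener's Tauberian theorem \cite[Chapter II]{Ko} in the following form. Let $\mathfrak m$ be a positive measure on $\mathbb R$ with $\sup_t\mathfrak m([t,t+1])<\infty$. Let $G$ be continuous and exponentially decaying, and suppose that its Fourier transform has no real zeros. If $\int G(t-\tau)\,d\mathfrak m(t)\to\ell\int G$ as $\tau\to-\infty$, then the same holds with $G$ replaced by any continuous, exponentially decaying function.

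Take $d\mathfrak m=e^{(1-\kappa)t}|K'(e^t)|\,dt$ on $t\le0$, and $G(t)=e^{\kappa t}Z(e^t)^{q+1}$. Then
\[
\nu_0F_\infty\,\mathcal M(e^\tau)=\int G(t-\tau)\,d\mathfrak m(t).
\]
Since $G>0$, convergence of $\mathcal M$ gives the required bound on $\mathfrak m$. By \eqref{bub}, the Fourier transform of $G$ is a Beta integral. It is a nonzero multiple of a product of two values of the Gamma function, so it has no zeros. Approximating $e^{\kappa t}\mathbf 1_{t<0}$ from above and below by continuous functions, we obtain $e^{-\kappa\tau}(1-K(e^\tau))\to\ell/\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
\emph{Step 1: (i) $\Leftrightarrow$ (ii).} This follows from Lemma \ref{L1}(b) and the intermediate value theorem.

\emph{Step 2: (ii) $\Rightarrow$ (iii).} If the finite limit $L$ exists, Lemmas \ref{taub} and \ref{neck}(b) give $\Lambda(a)\to\Lambda(C_*L)$. With Lemma \ref{L1}(b), this also proves the last assertions of the theorem.

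\emph{Step 3: (iii) $\Rightarrow$ (ii) when $\mathcal M$ oscillates.} By Lemma \ref{taub}, condition (iii) means that either $\liminf\mathcal M<\limsup\mathcal M$ or $\mathcal M\to\infty$. In the first case, the cluster values of the continuous function $\mathcal M$ contain an open interval. For each $b$ in it, $\Lambda(b)$ is a cluster value of $\Lambda$ at infinity, by Lemma \ref{neck}(b). Since $\Lambda$ is not constant on any interval, (ii) holds.

\emph{Step 4: (iii) $\Rightarrow$ (i) when $\mathcal M\to\infty$.} We first construct an open family of singular solutions. Write
\[
E=E_0(z,y)+\frac{(1-K)z^{q+1}}{q+1},\qquad E_0=\frac{k}{k+1}y^k(m-y)z^{k+1}-\frac{z^{q+1}}{q+1}.
\]
For fixed $z$, the function $E_0$ is largest at $y=\kappa$, and $E_0(\max Z,\kappa)=0$. So, for $\delta>0$, the set $\{E_0\ge\delta\}$ is a compact subset of $\{0<z<\max Z,\ 0<y<m\}$.

Choose $\delta$ such that $\{E_0>2\delta\}$ is nonempty, and $r_0$ such that $C_0^{q+1}(1-K(r_0))<\delta/2$. Let $\tilde v$ be any solution of \eqref{vF} with $E_0>2\delta$ at $r_0$. By \eqref{crit}, $E>3\delta/2$ wherever $\tilde v$ exists. This keeps $(z,y)$ in a compact subset of the open quadrant, so $\tilde v$ exists on $(0,1]$. Furthermore $E_0\ge\delta$ on $(0,r_0]$. Hence
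\begin{equation}\label{fow}
0<\inf_{(0,r_0]}r^\kappa\tilde v\le\sup_{(0,r_0]}r^\kappa\tilde v<\max Z .
\end{equation}
The data of these solutions at $r=1$ form an open set. So the numbers $c_{n,k}\tilde v(1)^{q-k}$ cover an open interval.

Fix one such $\tilde v$, and let $a_j\to\infty$. By repeated use of Lemma \ref{neck}(a), the sequence $v_{a_j}$ has bubbles at any prescribed number of separated scales, all tending to $0$. Since $Z(0)=0$, \eqref{fow} shows that each bubble produces a zero of $v_{a_j}-\tilde v$. Thus the number of zeros of $v_a-\tilde v$ in $(0,1]$ tends to infinity with $a$.

These zeros are simple, by uniqueness for \eqref{vF}. They stay away from $r=0$ locally uniformly in $a$, because $\tilde v$ is unbounded. Their number is therefore finite, and it can change only when $v_a(1)=\tilde v(1)$. Hence $N(c_{n,k}\tilde v(1)^{q-k})=\infty$, which proves (i).
\end{proof}

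\end{document}
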